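# Exact acoustic confinement in multimode superlattice pillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free sidewall of a GaAs/AlAs pillar mixes longitudinal and transverse vibrations, and the resulting radiation along the axis limits the mechanical quality factor. We prove, within isotropic elasticity, that a finite number of planar layers can cancel this radiation exactly. Whenever GaAs guides more modes than AlAs, and except at countably many frequencies, any axisymmetric standing wave of a given cavity can be reproduced to arbitrary accuracy by a mode with infinite radiative quality factor. The number of radiation channels is arbitrary, and at 20 GHz the condition holds for every diameter above 3.3 μm. We also prove that a Fano nanopillar with a single GaAs layer has exactly trapped modes for infinitely many layer thicknesses.

## I. Introduction

Cavity optomechanics requires resonators that couple strongly to light and lose little energy [1]. GaAs/AlAs superlattice cavities meet the first requirement because the same distributed Bragg reflectors (DBRs) confine near-infrared photons and 20 GHz phonons [2]. Etching the cavity into a pillar adds lateral confinement [3,4].

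However, the sidewall makes the second requirement harder to meet. Garcia-Sanchez *et al.* [5] calculated that additional DBR pairs bring much less benefit when the diameter is small, and finite-element calculations confirm a strong dependence of the quality factor $Q$ on the radius [6]. As an alternative, Ref. [5] proposed a nanopillar with one GaAs layer between two single-mode AlAs claddings, and found a Fano resonance with $Q=1.3\times10^6$. This value is finite, and the design relies on having one radiation channel, whereas a 15 μm pillar has more than 150.

Radiation vanishes altogether in a bound state in the continuum [7,8]. In optics such states are known to arise when several internal waves cancel in one open channel [9,10], and elastic analogues exist in planar and periodic structures [11,12]. The existence proofs for waveguides that we know of use a symmetry [13], a vanishing Poisson ratio [14], or a single open channel [15,16]. An existing trapped mode can also be preserved under perturbation by adjusting auxiliary parameters [17]. In Bragg micropillars, recent simulations closed one optical channel by interference, and the remaining channels then limited $Q$ [18].

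Here we close all the acoustic channels at once, at a prescribed frequency and for a prescribed field in the cavity. We use the actual GaAs/AlAs contrast and retain all evanescent modes. To our knowledge this has not been shown before.

## II. Theory

We use the model of Ref. [5]: lossless isotropic layers, a free sidewall at $r=R$, and axisymmetric displacements $(u_r,u_z)$ at angular frequency $\omega$. The $z$ axis points down, and the indices $G$ and $A$ denote GaAs and AlAs. The densities are $\rho_G=5.32$ and $\rho_A=3.76\ \mathrm{g/cm^3}$. With $M=\lambda+2\mu$, we take $(M,\lambda)=(118.8,53.8)$ GPa for GaAs and $(120.2,57.0)$ GPa for AlAs [19]. These values enter only through the inequalities checked in Appendices A and B.

The modes of a homogeneous cylinder are $(U(r),-iW(r))e^{ikz}$, where $k$ solves the Pochhammer–Chree equation [20]. We denote the numbers of positive roots by $N_G\equiv N$ and $N_A$. A *trapped mode* is a nonzero solution of finite energy.

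For a given $R$ we discard countably many frequencies:

- the thresholds of either material, where a real root has $k=0$ or zero group velocity;
- the frequencies of any trapped modes of a single GaAs/AlAs interface;
- two sets specified in Appendices A and B.

All other frequencies are called *regular*.

A real propagative field in GaAs can be written as

$$u_r=\sum_j X_jU_j,\qquad u_z=\sum_j Y_jW_j,\qquad X_j+iY_j=\xi_je^{ik_jz}. \tag{1}$$

We regard the amplitude $\xi$ as a vector of $\mathbb R^{2N}$. Propagation over a length $z$ is the rotation $D(z)=e^{zK}$, which maps $\xi_j$ to $\xi_je^{ik_jz}$. The $|k_j|$ are distinct, and the largest, $k_1$, belongs to the fundamental mode (Appendix A).

For two solutions $u$ and $v$, the reciprocity form

$$[u,v]=\int_0^R\big[\sigma_{iz}(u)\,v_i-\sigma_{iz}(v)\,u_i\big]\,r\,dr \tag{2}$$

is independent of $z$. We choose the sign of $k_j$ so that the group velocity is positive, and normalize the modes so that the form becomes $[\xi,\xi']=\sum_j(X_jY_j'-Y_jX_j')$.

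Let $\|u\|$ be the supremum of the $H^1$ norms of $u$ over slices of unit length. We call $u$ bounded if $\|u\|$ is finite. We use two standard results that hold away from thresholds [21,22].

**(i)** In a homogeneous segment, a bounded solution is a sum of propagative modes and a remainder. At distance $d$ from the ends, the remainder is at most $C\|u\|e^{-\gamma d}$. The constants are independent of the length and locally uniform in $\omega$. In a semi-infinite segment, the remainder has an asymptotic expansion in evanescent modes to any exponential order. A multiple root contributes a polynomial in $z$ whose leading coefficient is a mode.

**(ii)** Suppose that the semi-infinite ends of a pillar carry $n$ propagative modes in total. Then the amplitudes of its real bounded solutions fill an $n$-dimensional subspace of $\mathbb R^{2n}$. On fields that decay at a small exponential rate, the wave operator is Fredholm with index $-n$.

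A *block* is a finite stack of layers. A block embedded in GaAs has a *transfer matrix* $T$ if it has no trapped mode and the subspace in (ii) is given by $\xi_{\rm below}=T\xi_{\rm above}$. Reciprocity places $T$ in the symplectic group $\mathrm{Sp}(2N,\mathbb R)$. Since $D$ is quasiperiodic, there are lengths $\ell\to\infty$ for which $D(\ell)\to1$. When two blocks are joined by such GaAs spacers, their transfer matrices multiply in the limit (Appendix C).

An AlAs layer of small thickness $d$ has the transfer matrix

$$T_d=D(d)\big[1+d\,\hat H+o(d)\big],\qquad [\hat H\xi,\xi']=\sum_{jl}\big(H^e_{jl}X_jX_l'+H^o_{jl}Y_jY_l'\big), \tag{3}$$

as shown in Appendix C. With $\Delta f=f_A-f_G$, the coefficients are

$$\begin{aligned}H^e_{jl}=\int_0^R\Big[&2\Delta\mu\Big(U_j'U_l'+\frac{U_jU_l}{r^2}\Big)+\Delta\Big(\frac{2\lambda\mu}{M}\Big)e_je_l+\Delta\Big(\frac\lambda M\Big)(n_je_l+e_jn_l)\\&-\Delta\Big(\frac1M\Big)n_jn_l-\omega^2\Delta\rho\,U_jU_l\Big]r\,dr,\\ H^o_{jl}=-\int_0^R\Big[&\Delta\Big(\frac1\mu\Big)\tau_j\tau_l+\omega^2\Delta\rho\,W_jW_l\Big]r\,dr .\end{aligned} \tag{4}$$

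Here $e=U'+U/r$, and $n=\lambda_Ge+M_GkW$ and $\tau=\mu_G(W'-kU)$ are the normal and shear stresses. We set $H^\pm=H^e\pm H^o$. Appendix B shows that at a regular frequency

$$H^-_{11}\ne0,\qquad H^\pm_{1l}\neq0\quad\text{for every real or complex root }k_l\ne\pm k_1 . \tag{5}$$

A thin layer therefore couples the fundamental mode to every other mode. This has the following consequence.

*At a regular frequency, the transfer matrices of finite GaAs/AlAs stacks are dense in* $\mathrm{Sp}(2N,\mathbb R)$.

We prove this with the Lie-algebra method used in control theory [23] and for disordered strips [24]. The closure $\mathcal S$ of the set of transfer matrices is a semigroup. By quasiperiodicity it contains $D(z)$ for both signs of $z$.

Let $\mathfrak w$ be the set of generators $B$ such that $e^{tB}\in\mathcal S$ for all $t\ge0$. By the Trotter formula, $\mathfrak w$ is a closed convex cone. It is invariant under conjugation by $D(z)$, and by Eq. (3) it contains $\hat H$. The space $\mathfrak g=\mathfrak w\cap(-\mathfrak w)$ is the Lie algebra of the closed group $\mathcal S\cap\mathcal S^{-1}$, and it contains $K$.

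We identify generators with quadratic forms, so that commutators become Poisson brackets. The conjugates of $\hat H$ are

$$H_z=\tfrac12\,\mathrm{Re}\sum_{jl}\Big[H^+_{jl}\,\xi_j\bar\xi_l\,e^{i(k_j-k_l)z}+H^-_{jl}\,\xi_j\xi_l\,e^{i(k_j+k_l)z}\Big]. \tag{6}$$

Their mean over $z$, $\bar H=\frac12\sum_jH^+_{jj}|\xi_j|^2$, lies in $\mathfrak w$. It generates a quasiperiodic rotation, so $-\bar H\in\mathfrak w$ as well. Averaging $H_z-\bar H$ with the nonnegative weights $1\pm\cos\kappa z$ and $1\pm\sin\kappa z$ then places every Fourier component of $H_z$ in $\mathfrak g$.

We now work in the complexification of $\mathfrak g$. The component at $\kappa=2k_1$ is proportional to $H^-_{11}\xi_1^2$. By Eq. (5) we obtain $\xi_1^2$, $\bar\xi_1^2$, and their bracket $|\xi_1|^2$.

The algebra is thus invariant under $D(z)$ and under rotation of $\xi_1$ alone. Under these two rotations, each monomial $\xi_1\xi_l$ or $\xi_1\bar\xi_l$ with $l>1$ transforms differently from every other quadratic monomial. By Eq. (5) each of them occurs in $H_z$, so they and their conjugates belong to the algebra.

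Finally, let $b$ and $b'$ be any of the $\xi_l,\bar\xi_l$ with $l>1$. The brackets

$$\{\xi_1b,\bar\xi_1b'\}=\{\xi_1,\bar\xi_1\}\,bb'+|\xi_1|^2\{b,b'\}$$

give all the remaining monomials. Hence $\mathfrak g=\mathfrak{sp}(2N,\mathbb R)$. The symplectic group is connected, so it equals $\mathcal S$.

## III. Results

A first application concerns mirrors. The matrix $(X_j,Y_j)\mapsto(e^hX_j,e^{-h}Y_j)$ has power transmission $1/\cosh^2h$ for every incident wave. At any diameter and any regular frequency, a finite stack can therefore transmit arbitrarily little in all the propagative modes simultaneously.

To obtain exact confinement, we consider any finite stack that starts at $z=0$, and call it the cavity. The plane $z=0$ is either the free top of the pillar or the symmetry plane of a two-sided structure, with even or odd parity. A *standing wave* is a nonzero real bounded solution for the cavity followed by semi-infinite GaAs. The real or imaginary part of the resonantly driven longitudinal mode of a DBR cavity is an example. We assume that this structure does not already have a trapped mode at $\omega$, which excludes another countable set of frequencies. Our main result is the following.

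*Let $\omega$ be regular, with $N_G>N_A$. For every standing wave $u_0$ and every $\delta>0$, there is a finite sequence of GaAs and AlAs layers with the following property. The pillar formed by the cavity, these layers, and a semi-infinite AlAs cladding has a trapped mode at exactly the frequency $\omega$. Inside the cavity, this mode differs from $u_0$ by less than $\delta$ in the $H^1$ norm.*

Appendix A proves that $N_G>N_A$ whenever

$$\frac{\omega}{2\pi}\times2R\ \ge\ 66\ \mathrm{GHz\,\mu m}. \tag{7}$$

This sufficient condition covers the 5 and 15 μm pillars of Ref. [5]. The result has no planar counterpart. At normal incidence a planar cladding supports no evanescent field, so a solution that does not radiate vanishes everywhere.

The proof starts from the cladding. We call *termination* a block that has GaAs above it, AlAs below it, and no trapped mode. Let $\mathcal K\subset\mathbb R^{2N}$ be the space of GaAs amplitudes of the solutions that decay in the AlAs. Appendix D shows that a termination can be chosen with

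$$\dim\mathcal K=N_G-N_A>0 . \tag{8}$$

We fix a nonzero $\eta_0\in\mathcal K$. It describes a combination of waves that is totally reflected, as in the optical mechanism of Ref. [10].

By (ii), the standing waves have a basis $v_1,\dots,v_N$. Their amplitudes $\xi^{(j)}$ span an $N$-dimensional space $\Lambda$ on which the reciprocity form vanishes. Let $\xi_0\in\Lambda$ be the amplitude of $u_0$. We choose a symplectic matrix $h$ with $h\xi_0=\eta_0$.

The conjugates of $K$ span a nonzero ideal of the simple algebra $\mathfrak{sp}(2N,\mathbb R)$, so they span the whole algebra. Applied to $\xi_0$, they therefore span $\mathbb R^{2N}$. We can thus choose symplectic matrices $h_1,\dots,h_N$ such that the vectors $h_i^{-1}Kh_i\xi_0$ span a complement of $\Lambda$.

We set $T_0=h_1$, $T_i=h_{i+1}h_i^{-1}$ for $0<i<N$, and $T_N=hh_N^{-1}$. For $t\in\mathbb R^N$ we define

$$T(t)=T_ND(t_N)T_{N-1}\cdots D(t_1)T_0,\qquad c^\infty_j(t)=\big[T(t)^{-1}\eta_0,\ \xi^{(j)}\big]. \tag{9}$$

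At $t=0$ the vector $T(t)^{-1}\eta_0$ equals $\xi_0$, and its derivatives are $-h_i^{-1}Kh_i\xi_0$. Hence $c^\infty$ has a nondegenerate zero at the origin. Its Brouwer degree on a small ball $\mathcal B$ is $\pm1$. By Sec. II we can replace the $T_i$ with transfer matrices of actual blocks, close enough that the degree is unchanged.

We now stack the cavity, the blocks $T_0,\dots,T_N$, and the termination. They are separated by GaAs spacers of lengths $\ell,\ \ell+t_1,\dots,\ell+t_N,\ \ell$, where $\ell\to\infty$ and $D(\ell)\to1$.

To include the evanescent coupling exactly, we introduce auxiliary forces $f_j$ inside the cavity, with $\int f_j\cdot v_l\,r\,dr\,dz=\delta_{jl}$. We seek a real field $u$ and real numbers $c_j$ such that

$$-\nabla\!\cdot\sigma(u)-\rho\omega^2u=-\sum_jc_jf_j,\qquad u\ \text{decays in the cladding},\qquad \Pi\eta=\eta_0 . \tag{10}$$

Here $\eta$ is the amplitude of $u$ above the termination, and $\Pi$ is the orthogonal projection on $\mathcal K$. By (ii) and Eq. (8), this linear problem has index $-N_A+N_G-\dim\mathcal K=0$.

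For large $\ell$, every pair $(u,c)$ that meets the first two conditions satisfies

$$\|u\|+|c|\le C\,|\Pi\eta|,\qquad t\in\mathcal B. \tag{11}$$

Otherwise there would be a sequence with $\|u\|+|c|=1$ and $\Pi\eta\to0$. We pass to the limit around each block, as described in Appendix C. At the termination the limiting amplitude lies in $\mathcal K$ and has zero projection, so the limiting field is zero. The limits around $T_N,\dots,T_0$ then vanish in turn. The limit around the cavity decays, so reciprocity with the $v_j$ gives $c=0$. This limit also vanishes, because the cavity has no trapped mode. Appendix C then gives $\|u\|\to0$, a contradiction.

Problem (10) is thus injective with index zero, and it has a unique solution. The bound (11), compactness, and uniqueness make this solution continuous in $t$.

We take the same limit for this solution, along any convergent sequence of values of $t$. It gives $\eta\to\eta_0$, so the amplitude below the cavity tends to $T(t)^{-1}\eta_0$. Reciprocity with the $v_j$ now shows that $c\to c^\infty$ uniformly on $\mathcal B$.

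For a sufficiently large but finite $\ell$, the map $c(t)$ therefore has nonzero degree and vanishes at some $t\in\mathcal B$. At that point the auxiliary force is absent, and $u$ is a trapped mode. Inside the cavity it approaches $u_0$ when the ball is small, the blocks are accurate, and $\ell$ is large. This completes the proof.

The same argument applies to the Fano cavity of Ref. [5], without any additional layer. The Fano regime is a frequency interval in which $N_G=2$, $N_A=1$, and both GaAs modes have nonzero transmission into AlAs. These are the two pathways reported there for a diameter of 150 nm.

*For all but countably many $\omega_0$ in the Fano regime, there are thicknesses $L_n\to\infty$ such that a single GaAs layer of thickness $L_n$ in an AlAs pillar has a trapped mode at a frequency $\omega_0+O(1/L_n)$.*

To see this, we take the middle of the layer as the symmetry plane and the bare interface as the termination. For even parity, $\Lambda$ is the space $Y_1=Y_2=0$. The AlAs mode is not totally reflected, so Eq. (8) holds by Eq. (D1). Both components of $\eta_0$ are nonzero, because neither GaAs mode is totally reflected on its own.

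We set $L/2=\ell+t_1$ and $\omega=\omega_0+t_2/\ell$. The coefficients in problem (10) then converge, up to sign, to

$$c_j^\infty=|\eta_{0j}|\,\sin\!\Big(\arg\eta_{0j}-k_jt_1-\frac{dk_j}{d\omega}\,t_2\Big),\qquad j=1,2. \tag{12}$$

This map has a nondegenerate zero unless $d(k_2/k_1)/d\omega=0$ at $\omega_0$. The ratio $k_2/k_1$ is analytic and is not constant. If it were constant, the same multiple of $k_1$ would remain a root as $\omega\to0$, where $\pm k_1$ are the only small roots (Appendix A). The derivative therefore vanishes at countably many frequencies at most, and the degree argument applies at all the others.

The zeros of Eq. (12) are the phase conditions of the two-mode Fabry–Pérot models of optics [9]. Our argument shows that their solutions survive the evanescent fields of the elastic pillar.

Both results are existence statements in the lossless continuum model with semi-infinite claddings. They do not address absorption, roughness, or cubic anisotropy. The proofs give no bound on the height of the structure or on the number and minimum thickness of the added layers. We therefore make no claim about the mode volume or the optomechanical coupling rate, and we do not locate the smallest $L_n$.

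## IV. Conclusion

Mode conversion at the sidewall sets no upper limit on the radiative quality factor of a superlattice pillar. It allows planar GaAs/AlAs layers to approximate every lossless reciprocal transfer matrix. When GaAs guides more modes than AlAs, a finite stack traps a prescribed cavity vibration with no radiation at all, whatever the number of open channels. The radiative quality factor, calculated to be $1.3\times10^6$ for the single-channel nanopillar of Ref. [5], can thus be made infinite both in that geometry and in multimode micropillars. Finding the shortest stack that does so remains an open problem.

## Appendix A: Roots of the Pochhammer–Chree equation

Let $c_l$ and $c_t$ be the longitudinal and transverse sound speeds. We set $\alpha=\omega/c_l$, $\beta=\omega/c_t$, $p^2=\alpha^2-k^2$, $q^2=\beta^2-k^2$, and $a=\mu/M$. We use $1/4\le a\le0.28$, which holds since $a_G=0.274$ and $a_A=0.263$.

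The fields that are regular on the axis are $U=\phi'+k\psi$ and $W=-k\phi-\psi'-\psi/r$, with $\phi\propto J_0(pr)$ and $\psi\propto J_1(qr)/q$.

Each root $k\neq0$ carries only one mode. Otherwise $\psi=0$, $\phi=J_0(pr)$ would be a mode. The conditions $\sigma_{rz}=\sigma_{rr}=0$ would then give $\phi'(R)=0$ and $k^2=\beta^2/2$. The second equality makes $p$ imaginary, which contradicts the first.

With $x=k^2/\beta^2$ and $\theta(s)=sJ_0(s)/J_1(s)$, the dispersion relation [20] is $F=0$, where

$$F=\frac pqJ_1(pR)J_1(qR)\,\Gamma,\qquad \Gamma=\frac{(1-2x)^2}{2(a-x)}\,\theta(pR)+2x\,\theta(qR)-1 . \tag{A1}$$

The function $F$ is entire in $k^2$ and $\omega^2$. Let $j_m$ be the positive zeros of $J_1$, and let $y_m=(j_m/\beta R)^2$. The expansion $\theta(s)=2+2\sum_ms^2/(s^2-j_m^2)$ gives

$$\Gamma=3-4a-\frac{(1-2a)^2}{x-a}+\sum_{m\ge1}\Big[4(1-a)-\frac{(1-2a+2y_m)^2}{x-a+y_m}+\frac{4y_m(y_m-1)}{x-1+y_m}\Big]. \tag{A2}$$

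We first show that $\Gamma'>0$ for $x\ge1/3$. The brackets with $y\le1$ are clearly increasing. For $y>1$, we use $\sqrt{y(y-1)}<y-\frac12-\frac1{8y}$ to obtain

$$(1-2a+2y)(x-1+y)-2\sqrt{y(y-1)}\,(x-a+y)>\tfrac14-(1-a)(1-2x)\ge0 .$$

These brackets are therefore increasing too.

Each bracket also equals $[4(1-a)x(x-1)/(x-1+y)-1]/(x-a+y)$. It follows that $\Gamma<0$ just to the right of $\max(1/3,1-y_1)$, while $\Gamma\to+\infty$ as $x\to\infty$. The largest real root $k_1$ is thus simple and analytic for all $\omega>0$.

Next we show that no complex root escapes to infinity while $\omega$ stays bounded. We write

$$\Gamma=2x\,[\theta(qR)-\theta(pR)]+\frac{1-4(1-a)x}{2(a-x)}\,\theta(pR)-1,$$

set $s=ikR$, and use $s\theta'=2\theta-\theta^2-s^2$. At $\omega=0$ this gives

$$F=(1-a)\,s^2\big[J_0(s)^2+J_1(s)^2\big]-J_1(s)^2 . \tag{A3}$$

This function has a simple zero in $s^2$ at the origin, so $\pm k_1$ are the only small roots at low frequency.

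Consider the squares $\max(|\mathrm{Re}\,s|,|\mathrm{Im}\,s|)=(n+\frac34)\pi$ with $n$ large. By symmetry we take $\mathrm{Re}\,s\ge0$. Hankel's expansions give $\theta=O(|s|)$ and

$$J_0^2+J_1^2=\frac{2s-\cos2s+O(e^{2|\mathrm{Im}\,s|}/|s|)}{\pi s^2}.$$

The term $\cos2s$ is imaginary on the vertical side and dominant on the horizontal sides. Hence $|\theta^2+s^2|\ge c|s|$ on the squares. For bounded $\omega$, it follows that

$$\Gamma=(1-a)(\theta^2+s^2)\big[1+O(1/|s|)\big]+O(1)\neq0$$

there. No root can cross these squares.

It remains to count the real roots. We discard the countably many frequencies at which two poles of Eq. (A2) coincide or a pole lies at $x=0$. The real roots of $F$ are then those of $\Gamma$. Near a pole $x_\nu$ we have $\Gamma\simeq-w_\nu/(x-x_\nu)$. There are two families of poles:

$$x_\nu=a-y_m\ \ (m\ge0,\ y_0=0),\quad w_\nu=(1-2x_\nu)^2;\qquad x_\nu=1-y_m\ \ (m\ge1),\quad w_\nu=4x_\nu(1-x_\nu).$$

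Let $P$ be the number of positive poles, and $B$ the number of positive roots with $\Gamma'<0$. On the interval to the right of each positive pole, $\Gamma$ runs from $-\infty$ to $+\infty$. The number of positive roots therefore lies between $P$ and $P+1+2B$.

We claim that $B\le1$ for $\beta R\ge70$. Suppose that there are two such roots, $x_b<x_a<1/3$. Let $x_*$ be the largest negative pole of the second family, and let $f(x)=(x_*-x)/(x_b-x)$. Since $\Gamma(x_a)=\Gamma(x_b)$, we have $\sum_\nu w_\nu/[(x_a-x_\nu)(x_b-x_\nu)]=0$. Partial fractions then give

$$\sum_\nu\frac{w_\nu f(x_\nu)^2}{(x_a-x_\nu)^2}=C_a^2\,\Gamma'(x_a)+C_b^2\,\Gamma'(x_b)<0, \tag{A4}$$

with real constants $C_a$ and $C_b$. The sums are taken in pairs of equal $m$.

Only pairs with $y_m>1$ can be negative. For them $0\le f(1-y_m)\le f(a-y_m)<1$, and

$$\frac{(1-2a+2y)^2}{(x_a-a+y)^2}\ge4,\qquad \frac{4y(y-1)}{(x_a-1+y)^2}\le4+\frac{4(1-2x_a)}{y-1}.$$

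The first such pair is nonnegative because $f(x_*)=0$. The following ones have $\sqrt y\ge1+n\pi/\beta R$, with $n=1,2,\dots$. Summing over $n$ shows that together they contribute at least

$$-(1-2x_a)\,\frac{2\beta R}{\pi}\Big(1+\ln\frac{2\beta R}{\pi}\Big). \tag{A5}$$

For poles to the right of $x_a$ we have $|f|>1$. Successive positive zeros of $J_1$ are less than $3.19$ apart, and $j_1<3.84$. There are two cases.

- If $x_a<a$, a pole of the first family lies within $7.68\sqrt{a-x_a}/\beta R$ to the right of $x_a$. Since $(1-2x_a)^2\ge8(1-2a)(a-x_a)$, it contributes at least $(0.24\beta R-2)^2$.
- If $x_a>a$, a pole of the second family lies within $6.38\sqrt{1-x_a}/\beta R$ to the right of $x_a$. It contributes at least $(\beta R)^2/41$, and in this case $1-2x_a<1/2$.

At $\beta R=70$ these contributions exceed $219$ and $119$, while the magnitude of (A5) is below $214$ and $107$, respectively. The margins increase with $\beta R$. This contradicts Eq. (A4) and proves the claim.

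We thus have $N_G\ge P_G$, and $N_A\le P_A+3$ when $\beta_AR\ge70$. From $m\pi<j_m<(m+\frac14)\pi$ we obtain

$$P_G-P_A>(\alpha_G+\beta_G-\alpha_A-\beta_A)R/\pi-5/2 .$$

The sound speeds $(c_l,c_t)$ are $(4726,2472)$ m/s in GaAs and $(5654,2899)$ m/s in AlAs. Condition (7) therefore gives $\beta_AR>71$ and $P_G-P_A>3.7$, so that $N_G>N_A$.

## Appendix B: Coupling to the fundamental mode

We show that Eq. (5) fails for at most countably many frequencies. The method is to continue the coefficients analytically to $\omega\to0$.

Let $E$ and $\nu$ be the Young modulus and Poisson ratio of GaAs. At low frequency the fundamental mode is a uniaxial stress state:

$$W_1=1+O(k_1^2),\quad U_1=-\nu k_1r+O(k_1^3),\quad n_1=Ek_1+O(k_1^3),\quad \rho_G\omega^2=Ek_1^2+O(k_1^4).$$

For any mode, the axial equation of motion is

$$(r\tau)'/r=kn-\rho_G\omega^2W . \tag{B1}$$

It gives $\tau_1=O(k_1^4)$. Substitution in Eq. (4) yields

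$$H^e_{11}\simeq(-1.7\ \mathrm{GPa})\,\frac{k_1^2R^2}{2},\qquad H^o_{11}\simeq E\Big(1-\frac{\rho_A}{\rho_G}\Big)\frac{k_1^2R^2}{2}=(25.0\ \mathrm{GPa})\,\frac{k_1^2R^2}{2}.$$

The analytic function $H^-_{11}(\omega)$ is therefore not identically zero, and its zeros are isolated.

For the other roots we fix a sign. Consider the pairs $(k,\omega)$ with $k\ne\pm k_1$ for which some mode has $H^\pm_{1l}=0$. This equation and the two sidewall conditions form a $3\times2$ linear system for the coefficients of $\phi$ and $\psi$. The pairs are the common zeros of its minors, so they form an analytic set.

If this set contained uncountably many real frequencies, it would contain a branch of $F=0$. We follow that branch down to $\omega=0$, using its Puiseux expansion at any branch point. By Appendix A the root stays bounded and never meets the simple roots $\pm k_1$. It therefore tends to a nonzero root of Eq. (A3). Along a subsequence, the normalized mode $(U,W)$ tends to a nonzero static mode.

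Integrating Eq. (B1) over the section gives

$$\int_0^R n\,r\,dr=\lambda_GRU(R)+M_Gk\int_0^RW\,r\,dr=O(k_1^2). \tag{B2}$$

Equation (4) then becomes

$$H^\pm_{1l}=\sigma_0\,k_1RU(R)\ \mp\ \omega^2\Delta\rho\int_0^RW\,r\,dr+O(k_1^3), \tag{B3}$$

where $\sigma_0=E\,\Delta(\lambda/M)-2\nu\,\Delta(\mu+2\lambda\mu/M)\simeq2.0$ GPa.

The static mode has $U(R)\ne0$. Otherwise it would satisfy $u_r=\sigma_{rz}=0$ on the sidewall. That problem separates in the functions $J_1(j_mr/R)$ and $J_0(j_mr/R)$, with determinants proportional to $(k^2+j_m^2/R^2)^2$. It would force $J_1(s)=0$, which is incompatible with Eq. (A3) for $s\ne0$.

Expression (B3) is thus nonzero at small frequencies of the subsequence, a contradiction. This conclusion does not depend on the small stiffness contrast. If $\sigma_0$ were zero, the second term would dominate, and it is nonzero by Eq. (B2) because $\lambda_G\neq0$.

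## Appendix C: Long spacers and thin layers

Consider a sequence of pillars made of a fixed number of blocks. Within each block the interface positions converge. The spacer lengths tend to infinity, and the spacer propagation matrices converge. The frequencies converge to a regular value, and any forces inside the blocks converge.

Let $u$ be solutions with $\|u\|\le1$. Along a subsequence, they converge weakly around each block to a bounded solution for that block in isolation. The amplitudes are values of the form (2) against propagative modes, so they also converge. The limiting propagation matrices relate the amplitudes of neighboring blocks.

If all the limits and limiting forces vanish, then $\|u\|\to0$. Indeed, Rellich's theorem gives $u\to0$ in $L^2$ on any fixed segment around a block. Testing the equation with $\chi^2u$, where $\chi(z)$ is a cutoff, and using Korn's inequality gives convergence in $H^1$. At distances greater than $d$ from the blocks, (i) bounds the field by $o(1)+Ce^{-\gamma d}$, and $d$ is arbitrary.

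We apply this to a block with a transfer matrix placed above a block without trapped modes. If the amplitudes in the two outer ends tend to zero, the upper limit vanishes, and then so does the lower one. For long spacers, $\|u\|$ is therefore bounded by a constant times the outer amplitudes. In particular, the composite has no trapped mode.

Every limit of amplitudes obeys the matrix product rule, and (ii) fixes the dimension. The amplitude subspace thus converges to the one given by that rule. In the same way, inserting a layer of thickness $d\to0$ into a structure without trapped modes creates none, and changes the amplitude subspace continuously.

We now compute the first-order effect of an AlAs layer $z_0<z<z_0+d$ in GaAs. Let $u^d$ be solutions with the layer that converge weakly to $u$, and let $v$ be a solution without it. With $\mathsf C$ the stiffness tensor, Green's formula gives

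$$[u^d,v]\Big|_{z_0}^{z_0+d}=\int_{\rm layer}\big[\Delta\mathsf C\,\varepsilon(u^d):\varepsilon(v)-\omega^2\Delta\rho\,u^d\!\cdot v\big]\,r\,dr\,dz . \tag{C1}$$

Choose a segment around $z_0$ so short that the problem with clamped faces is coercive. Let $\tilde u$ be the solution in pure GaAs that equals $u^d$ on these faces. It converges smoothly to $u$ near $z_0$.

Choose $g(r)$ so that the strain $\varepsilon^A=\varepsilon(\tilde u)+\mathrm{sym}(g\otimes e_z)$ produces in AlAs the tractions that $\tilde u$ has at $z_0$. Set $w=g\,\chi(z)\min\{\max(z-z_0,0),d\}$, with $\chi=1$ near $z_0$.

Up to terms of order $d$, the residual of $\tilde u+w$ in the weak equation is a purely in-plane stress supported in the layer. We integrate it by parts in the plane. The trace theorem bounds the volume term by $Cd$. The sidewall term is at most $Cd^{3/4}$, because traces of $H^1$ fields lie in $L^4$.

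Coercivity gives $\|u^d-\tilde u-w\|_{H^1}=O(d^{3/4})$, and this error contributes $O(d^{5/4})$ to Eq. (C1). Hence

$$[u^d,v]\Big|_{z_0}^{z_0+d}=d\,H_{z_0}(u,v)+o(d),\qquad H_z(u,v)=\int_0^R\big[\Delta\mathsf C\,\varepsilon^A(u):\varepsilon(v)-\omega^2\Delta\rho\,u\cdot v\big]r\,dr . \tag{C2}$$

Eliminating $\varepsilon_{zz}$ and $\varepsilon_{rz}$ in favor of the tractions gives Eqs. (3) and (4).

## Appendix D: Choice of the termination

For a given termination, let $\mathcal K'$ be the space of AlAs amplitudes of the solutions that decay in the GaAs. The subspace in (ii) has dimension $N_G+N_A$, and the difference of the two reciprocity forms vanishes on it. Its projection on the AlAs amplitudes is therefore the annihilator of $\mathcal K'$. The kernel of this projection is $\mathcal K$, so

$$\dim\mathcal K=N_G-N_A+\dim\mathcal K' . \tag{D1}$$

Terminations exist, since the bare interface is one. We choose one that minimizes $\dim\mathcal K$ and show that $\mathcal K'=0$.

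A small change of the amplitude subspace cannot increase $\dim\mathcal K$, and by minimality it cannot decrease it. The space $\mathcal K$ thus varies continuously under the operations of Appendix C. Using Sec. II, we add a block above the termination so that some solution $u$ that decays in the AlAs has a nonzero fundamental amplitude $\eta_1$. The new termination is still minimal.

Suppose that a nonzero bounded solution $v$ decays in the GaAs. We insert a thin AlAs layer at any position $z$ in the semi-infinite GaAs. By continuity of $\mathcal K$, there are solutions $u^d\to u$ that decay in the cladding. The form $[u^d,v]$ vanishes above the layer because $v$ decays there, and below it because $u^d$ does. Equation (C2) gives

$$H_z(u,v)=0\quad\text{for all }z\text{ in the semi-infinite GaAs}. \tag{D2}$$

The field $v$ cannot decay faster than every exponential. If it did, its Fourier transform over a half-line in the GaAs would be entire in $k$. This transform solves the cross-section problem with data linear in $k$. The Green function of that problem is a ratio of Bessel expressions of order one, so the transform has order at most one.

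In a narrow double sector around the real axis, Korn's inequality makes the problem coercive for large $|k|$, and the transform tends to zero. The Phragmén–Lindelöf theorem bounds it in the two remaining sectors, so it vanishes identically. Then $v=0$ in the GaAs. Uniqueness of the Cauchy problem in each successive layer gives $v=0$ everywhere, contrary to our assumption.

By (i), $v$ therefore has a leading part as $z\to-\infty$. It is $z^me^{\gamma z}$ times a finite sum of modes, with factors $b_le^{i\,\mathrm{Re}(k_l)z}$ and $b_l\neq0$. After division by $z^me^{\gamma z}$, Eq. (D2) states that a finite trigonometric sum tends to zero. All its coefficients must then vanish.

The highest frequency in this sum, $k_1+\max_l\mathrm{Re}\,k_l$, comes from a single term. Its coefficient is $\eta_1b_lH^-_{1l}/2$, which is nonzero by Eq. (5). This contradiction proves that $\mathcal K'=0$, and hence Eq. (8).
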